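\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\dlog}{dlog}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{rem}[subsection]{Remark}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bir}{\dashrightarrow}

\title{Stringy point counts and termination of flips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Over a finite field $\F_q$, the number of rational points bounds the length of any sequence of flips of smooth projective varieties whose flipped loci have rational points. We show that there is no such bound for canonical singularities: there are arbitrarily long sequences of this kind, of Gorenstein fivefolds, with arbitrarily small stringy point count. Locally, the stringy point counts of Gorenstein terminal threefold points are dense in $[0,q+1]$. Over $\C$, we show that the defect in precise inversion of adjunction along a log canonical fibre is the same for all klt one-parameter deformations taken from a family with smooth base.
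\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\textbf{Introduction}}

Unless stated otherwise, the ground field is a finite field $k$ with $q$ elements. In characteristic zero, flips of log canonical pairs exist by Birkar \cite{B} and Hacon--Xu \cite{HX}, but their termination is open in general. By Shokurov \cite{Sh} and the recent preprints \cite{La, Liu}, termination would follow from the ACC for minimal log discrepancies. We have not been able to prove either termination or the ACC, and this paper falls short of both. It answers a narrower question: can the length of a sequence of flips be bounded by counting points?

There is a good reason to ask. A normal Gorenstein variety $X$ over $k$ has a \emph{stringy point count}
$$
e(X)=\sum_{x\in X(k)}e(X,x)
$$
in which a smooth point has weight $e(X,x)=1$ (Definition \ref{d-count}). If $X\bir X^+$ is a flip of Gorenstein varieties and $x$ is a rational point of the flipped locus, then
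$$
e(X)\ge e(X^+)+(q-1)\,e(X^+,x)
$$
by Lemma \ref{l-drop}. So starting from a smooth projective $X$ and passing only through smooth varieties, at most $\#X(k)$ flips can have a rational point on the flipped locus. A positive lower bound for $e(X,x)$, depending only on $q$ and the dimension, would give a similar bound in the presence of singularities. Such a lower bound would be the arithmetic counterpart of the inequality $\mld_x(X)\le\dim X$.

Our main result is that no bound of this kind holds.

\begin{thm}\label{t-flips}
Let $r$ be a positive integer and let $\epsilon>0$. Then there is a sequence of flips
$$
X_1\bir X_2\bir\cdots\bir X_{r+1}
$$
of projective fivefolds over $k$ with Gorenstein canonical singularities such that

$(1)$ every flipping locus and every flipped locus contains a $k$-point,

$(2)$ $e(X_1)<\epsilon$.
\end{thm}

The varieties are not claimed to be $\Q$-factorial. The proof is in section 6, which begins with an outline. The phenomenon behind the theorem is local, and it already occurs for the mildest threefold singularities.

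\begin{thm}\label{t-dense}
The numbers $e(X,x)$, where $x$ runs over the $k$-points of terminal hypersurfaces $X\subset\A^4$, contain a dense subset of $[0,q+1]$. In particular, they have no positive lower bound, and they satisfy neither the ACC nor the DCC.
\end{thm}

Dimension three is the smallest possible (Remark \ref{r-surface}). To express the theorem in terms of discrepancies, say that a divisor $E$ over $x\in X$ is \emph{pointed} if there is a birational morphism $Y\to X$, not necessarily proper, such that $Y$ is smooth, $E$ is the only exceptional divisor, $E$ is smooth and maps to $x$, and $E(k)\neq\emptyset$.

\begin{cor}\label{c-mld}
For every $M$ there is a Gorenstein terminal threefold point $x\in X(k)$ with minimal log discrepancy $2$ such that $a(E,X)>M$ for every pointed divisor $E$ over $x$.
\end{cor}

These singularities are not a pathology of positive characteristic.

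\begin{cor}\label{c-zero}
Let $S$ be a finite set of primes and let $\epsilon>0$. Then there is a hypersurface $\mathcal X\subset\A^4_\Z$ containing the origin $o$ such that $\mathcal X_\Q$ is terminal near $o$ and, for every $p\in S$, the fibre $\mathcal X_{\F_p}$ is terminal with $e(\mathcal X_{\F_p},o)<\epsilon$.
\end{cor}

The threefolds above become harmless over the quadratic extension of $k$. However, no fixed finite set of extensions is enough in all dimensions.

\begin{thm}\label{t-extensions}
Let $s$ be a positive integer, $\ell>s$ a prime, and $\epsilon>0$. Then there is a $k$-point $x$ on a canonical hypersurface $X$ of dimension $\ell+1$ such that $e(X_{k'},x)<\epsilon$ for every extension $k'/k$ of degree at most $s$.
\end{thm}

These four statements are proved in section 5. They do not exclude counting over an extension whose degree depends on the dimension.

All our examples are pulled back from a deformation of a log canonical singularity, and rational points detect which one-parameter deformation is taken. In section 7 we show that minimal log discrepancies over $\C$ do not. Precise inversion of adjunction, that is, the equality $\mld_x(X,S)=\mld_x(S)$ for a Cartier divisor $S$, can fail when $S$ is not klt \cite{NS}. The next theorem says that the left side is nevertheless constant in a family with smooth base.

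\begin{thm}\label{t-independent}
Let $f\colon X\to T$ be a flat morphism of complex varieties with $T$ smooth. Assume that the fibres are Cohen--Macaulay, of positive dimension and Gorenstein in codimension one, and that some reflexive power of $\omega_{X/T}$ is invertible. Let $x$ be a closed point of a fibre $S=X_t$. For $i=1,2$, let $(C_i,c_i)\to(T,t)$ be a morphism from a smooth pointed curve such that $X_i:=X\times_TC_i$ is klt near $x$. Then
$$
\mld_x(X_1,S)=\mld_x(X_2,S).
$$
\end{thm}

This is a short consequence of the klt case of precise inversion of adjunction, so it depends on the preprints \cite{GNS, La, Liu}. The other results do not.

We end with a few words on earlier work. The measure that we use goes back to Weil \cite{We}. Batyrev \cite{Ba} and Wang \cite{Wa} applied it to birational maps of smooth varieties, and Lemma \ref{l-drop} is a form of Wang's inequality. Stringy point counts of singular varieties were developed by Yasuda \cite{Ya}. Our hypersurfaces can be viewed as an arithmetic version of the virtually free actions of Nakamura and Shibata \cite{NS}, with the Frobenius in place of the group. As for termination itself, recent advances include Hashizume's theorem for klt pairs that are of general type or have big boundary \cite{Ha}, and the case of log canonical fourfolds with rational boundary \cite{OA}.

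%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\textbf{Preliminaries}}

\subsection*{\textbf{Notation and basic definitions}}
Varieties are geometrically integral. We write $a(E,X)$ for the log discrepancy of a prime divisor $E$ over $X$. The conditions \emph{terminal} and \emph{canonical} are tested on all exceptional divisors over the algebraic closure, so no resolution of singularities is needed.

A \emph{flip} is a diagram $X\to Y\leftarrow X^+$ of small projective birational morphisms of normal varieties, each of relative Picard number one, with $-K_X$ and $K_{X^+}$ ample over $Y$. The exceptional loci in $X$ and in $X^+$ are the \emph{flipping locus} and the \emph{flipped locus}.

Put $O=k[[t]]$ and $K=k((t))$. Give $K$ the absolute value $|a|=q^{-\ord a}$ and the Haar measure for which $O$ has mass one. An \emph{arc} on $X$ is an element of $X(O)$.

\begin{defn}\label{d-count}
Let $X$ be a normal Gorenstein variety of dimension $n$. The arcs whose generic point lies in $X_{\rm reg}$ form an open subset of the analytic manifold $X_{\rm reg}(K)$. If $\omega$ generates $\omega_X$ near $x\in X(k)$, then $|\omega|$ is a measure on those arcs that pass through $x$, and it does not depend on the generator. Call it $\mu_X$, and put
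$$
e(X,x):=q^n\mu_X\{\gamma\mid\gamma(0)=x\},\qquad e(X):=\sum_{x\in X(k)}e(X,x).
$$
\end{defn}

If $x$ is a smooth point, then $e(X,x)=1$. The arcs contained in a proper closed subset have measure zero, and we discard such sets without comment.

\subsection*{\textbf{Some basic facts about stringy point counts}}

\begin{rem}[Change of variables]\label{r-change}
Let $\pi\colon Y\to X$ be a birational morphism of normal Gorenstein varieties, and write $K_Y=\pi^*K_X+F$. Up to null sets, $Y(O)$ injects into $X(O)$, bijectively if $\pi$ is proper. Since $\pi^*\omega$ is a local equation of $F$ times a generator of $\omega_Y$, we have
$$
d\mu_X=q^{-\ord_\gamma F}\,d\mu_Y\quad\mbox{on } Y(O).
$$
\end{rem}

\begin{rem}[Surfaces]\label{r-surface}
Let $x\in X(k)$ be a Du Val singularity. Its minimal resolution is crepant, so $e(X,x)$ is the number of $k$-points of the exceptional fibre. This fibre is geometrically a tree of smooth rational curves, and the Frobenius fixes a vertex or an edge of the tree. In both cases there is a $k$-point, hence $e(X,x)\ge1$.
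\end{rem}

\begin{lem}\label{l-drop}
Let $X\to Y\leftarrow X^+$ be a flip with $X$ and $X^+$ Gorenstein, and let $x$ be a $k$-point of the flipped locus. Then
$$
e(X)\ge e(X^+)+(q-1)\,e(X^+,x).
$$
\end{lem}
\begin{proof}
Let $W$ be the normalisation of the graph, with projections $g$ and $h$ to $X$ and $X^+$. The Cartier divisor $G:=g^*K_X-h^*K_{X^+}$ is exceptional over $Y$, and $-G$ is ample over $Y$. By the negativity lemma \cite[Lemma 3.39]{KM}, $G$ is effective and $\Supp G$ contains every positive dimensional fibre of $W\to Y$. In particular, it contains $h^{-1}(x)$.

By properness, the arcs on $X$, $W$ and $X^+$ are the same up to null sets. Comparing generators of the canonical sheaves gives $d\mu_X=q^{\ord_\gamma G}d\mu_{X^+}$. The factor is at least $1$ for every arc, and at least $q$ for the arcs through $x$. Now integrate.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\textbf{Prescribing orders of vanishing along arcs}}

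In this section we construct a rational function that has order exactly one along nearly all arcs through a given point. This is possible because a variety over a finite field has only finitely many points of bounded degree, so that all of them can be blown up at once.

Fix a smooth quasi-projective variety $B$ of dimension $d\ge2$, a positive integer $s$, and a finite set $P_0$ of closed points of $B$. Put $B_0=B$. For $j\ge1$, let $B_j\to B_{j-1}$ be the blowup of $P_{j-1}$, let $E_j$ be its exceptional divisor, and let $P_j$ be the finite set of closed points of $E_j$ of degree at most $s$ over $k$.

Let $k'/k$ be an extension of degree at most $s$, with $q'$ elements, and let $b\in B(k')$ be supported in $P_0$. By induction, every $k'$-point of $B_j$ over $b$ is supported in $P_j$. We consider arcs $\delta\in B(k'[[t]])$ with $\delta(0)=b$, under the probability measure $q'^{\,d}\mu_B$. Each non-constant arc $\delta$ has a unique lift $\delta_j$ to $B_j$. Put
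$$
m_j(\delta):=\ord_{\delta_j}E_j\ge1 .
$$
This is also the order along $\delta_{j-1}$ of the maximal ideal of the point $\delta_{j-1}(0)$. Since $E_j$ passes through $\delta_j(0)$, we get $m_1(\delta)\ge m_2(\delta)\ge\cdots$.

\begin{lem}\label{l-probability}
For every $N\ge1$ we have the following.

$(1)$ If $y$ is a $k'$-point of $B_N$ over $b$, then $\delta_N(0)=y$ with probability at most $q'^{\,-(d-1)N}$.

$(2)$ The probability that $m_N(\delta)\ge2$ is at most $(3/4)^N$.
\end{lem}
\begin{proof}
The order of $K_{B_N/B}$ along $\delta_N$ is $(d-1)\sum_{j\le N}m_j(\delta)$. The arcs on $B_N$ through $y$ have $\mu_{B_N}$-measure $q'^{\,-d}$. So (1) follows from Remark \ref{r-change}.

If $m_N(\delta)\ge2$, then $m_j(\delta)\ge2$ for all $j\le N$. Hence the arcs of this kind through a given $y$ have probability at most $q'^{\,-2(d-1)N}$. There are exactly $(\#\PP^{d-1}(k'))^N$ choices for $y$. It remains to check that
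$$
\frac{\#\PP^{d-1}(k')}{q'^{\,2(d-1)}}\le\frac34 .
$$
For $d=2$ the left side is $(q'+1)/q'^{\,2}\le3/4$. For $d\ge3$ it is less than $2q'^{\,-(d-1)}\le1/2$.
\end{proof}

\begin{lem}\label{l-function}
Let $N\ge1$ and let $I\subseteq P_{N-1}$. Then there is $h\in k(B)^*$ such that, for all $k'$ and $b$ as above and almost all arcs $\delta$ through $b$,
$$
\ord h(\delta)=
\begin{cases}
m_N(\delta)&\mbox{if $\delta_{N-1}(0)$ is supported in $I$,}\\
0&\mbox{otherwise.}
\end{cases}
$$
\end{lem}
\begin{proof}
Let $E_I$ be the part of $E_N$ lying over $I$. As $B_N$ is quasi-projective, the finite set $P_N$ lies in an affine open subset. Line bundles on a semi-local ring are trivial, so there is a rational function $h$ whose divisor equals $E_I$ in a neighbourhood of $P_N$. Since $\delta_N(0)$ is supported in $P_N$, we have $\ord h(\delta)=\ord_{\delta_N}E_I$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
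\section{\textbf{Norm hypersurfaces}}

Let $\ell\ge2$, let $L/k$ be the extension of degree $\ell$, and let $\Nm(x_1,\dots,x_\ell)$ be its norm form in some basis. For a smooth variety $B$ of dimension $d$ and a non-zero regular function $f$ on $B$, put
$$
X_f:=\{\Nm(x_1,\dots,x_\ell)=f\}\subset\A^\ell\times B .
$$
Over $\overline k$, a linear change of coordinates turns the equation into $u_1\cdots u_\ell=f$. The point of this section is that $X_f$ has mild singularities however singular $f$ is, while its rational arcs depend strongly on $f$.

\begin{lem}\label{l-singularities}
Let $B$ be a smooth variety over an algebraically closed field of any characteristic, let $f\neq0$ be a regular function on $B$, and put $X:=\{u_1\cdots u_\ell=f\}\subset\A^\ell\times B$. Then $X$ is a normal Gorenstein variety with canonical singularities. If the divisor of $f$ is reduced, then $X$ is terminal.
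\end{lem}
\begin{proof}
The hypersurface $X$ is flat over $B$ with integral generic fibre, so it is a variety. At a singular point, two of the $u_i$ vanish, and so do $f$ and $df$. Thus $X$ is smooth in codimension one, hence normal.

Let $E$ be an exceptional divisor over $X$, let $V\subseteq B$ be the closure of the image of its centre, and let $c$ be the codimension of $V$. Choose local coordinates $z_1,\dots,z_d$ on $B$ at a general point of $V$ such that $z_1,\dots,z_c$ vanish on $V$. By adjunction, $\omega_X$ is generated by
\begin{align*}
\omega&=\dlog u_1\wedge\dots\wedge\dlog u_{\ell-1}\wedge dz_1\wedge\dots\wedge dz_d\\
&=z_1\cdots z_c\;\dlog u_1\wedge\dots\wedge\dlog u_{\ell-1}\wedge\dlog z_1\wedge\dots\wedge\dlog z_c\wedge dz_{c+1}\wedge\dots\wedge dz_d .
\end{align*}
A product of logarithmic differentials and regular differentials has at most a simple pole along $E$. Therefore $a(E,X)=1+\ord_E\omega\ge c$.

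If $c=0$, or if $c=1$ and the divisor of $f$ is reduced, then $X$ is smooth over the generic point of $V$, so $a(E,X)\ge2$. Both claims follow.
\end{proof}

\begin{lem}\label{l-count}
Let $b\in B(k)$ be a point with $f(b)=0$. Then $x:=(0,b)$ is the only $k$-point of $X_f$ over $b$, and
$$
e(X_f,x)=\frac{q^\ell-1}{q-1}\,p
$$
where $p$ is the probability that $\ell$ divides $\ord f(\delta)$ for an arc $\delta$ through $b$.
\end{lem}
\begin{proof}
The first claim holds because $\Nm$ has no non-trivial zero over $k$. Identify $K^\ell$ with $L((t))$ and $O^\ell$ with $O_L:=L[[t]]$. Then $\ord\Nm(\xi)=\ell\ord\xi$ for all $\xi$, and $\Nm(O_L^\times)=O^\times$.

The map $\Nm$ is smooth over $\A^1\setminus\{0\}$. For $a\in K^*$, let $v(a)$ be the volume of the fibre $\{\Nm=a\}$ with respect to the form $dx_1\wedge\dots\wedge dx_\ell/d\Nm$. If $\ell\nmid\ord a$, then the fibre is empty and $v(a)=0$. Multiplication by a unit $\eta\in O_L^\times$ maps the fibre over $a$ to the fibre over $\Nm(\eta)a$, preserving volume. So $v(a)$ depends only on $\ord a$. Apply Fubini's theorem to $\Nm\colon t^jO_L^\times\to t^{\ell j}O^\times$. For $\ord a=\ell j$ it gives
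$$
v(a)=\frac{q^{-\ell j}(1-q^{-\ell})}{q^{-\ell j}(1-q^{-1})}=\frac{1-q^{-\ell}}{1-q^{-1}} .
$$
If $\ord a>0$, then the whole fibre lies in $tO_L$.

Over $\{f\neq0\}$, a generator of $\omega_{X_f}$ is the product of the above form on the fibres with a generator of $\omega_B$. So, by Fubini's theorem again,
$$
\mu_{X_f}\{\gamma\mid\gamma(0)=x\}=\int_{\delta(0)=b}v(f(\delta))\,d\mu_B=\frac{1-q^{-\ell}}{1-q^{-1}}\;q^{-d}\,p .
$$
Multiply by $q^{\dim X_f}=q^{\ell-1+d}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\textbf{Proof of Theorems \ref{t-dense} and \ref{t-extensions} and of the corollaries}}

In this section $B=\A^2$, with coordinates $z,w$, and $P_0$ consists of the origin.

\begin{proof}[Proof of Theorem \ref{t-dense}]
Take $s=1$ and $\ell=2$. Fix $\lambda\in[0,1]$ and $N\ge2$. For $y\in P_{N-1}$, let $\pi_y$ be the probability that $\delta_{N-1}(0)=y$. These numbers add up to $1$, and each is at most $q^{-(N-1)}$ by Lemma \ref{l-probability} (1). So there is a non-empty subset $I\subseteq P_{N-1}$ such that
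$$
\Big|\sum_{y\notin I}\pi_y-\lambda\Big|\le q^{-(N-1)} .
$$
Let $h$ be the function given by Lemma \ref{l-function}. The order of $h(\delta)$ is even when $\delta_{N-1}(0)\notin I$. For the remaining arcs it equals $1$, unless $m_N(\delta)\ge2$. By Lemma \ref{l-probability} (2), the probability $p$ that $\ord h(\delta)$ is even satisfies
$$
|p-\lambda|\le q^{-(N-1)}+(3/4)^N .
$$

Write $h=fg^2$ with $f\in k[z,w]$ squarefree and $g\in k(z,w)^*$. Then $\ord f(\delta)$ and $\ord h(\delta)$ have the same parity for almost all $\delta$. Since $I\neq\emptyset$, the arcs whose lift to $B_N$ is transversal to $E_I$ form a set of positive measure on which this order is odd. Hence $f(0)=0$.

As $k$ is perfect, $f$ remains squarefree over $\overline k$. So $X_f\subset\A^4$ is terminal by Lemma \ref{l-singularities}. By Lemma \ref{l-count}, its count at the origin is $(q+1)p$. This tends to $(q+1)\lambda$ as $N\to\infty$.
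\end{proof}

\begin{proof}[Proof of Corollary \ref{c-mld}]
Let $x$ be a $k$-point of a normal Gorenstein variety $X$ of dimension $n$, and let $E\subset Y$ be a pointed divisor over $x$. Put $a:=a(E,X)$, so that $K_{Y/X}=(a-1)E$. Fix $y\in E(k)$. The arcs on $Y$ through $y$ with $\ord_\gamma E=1$ have $\mu_Y$-measure $q^{-n}(1-q^{-1})$. By Remark \ref{r-change},
$$
e(X,x)\ge(1-q^{-1})\,q^{-(a-1)}=(q-1)\,q^{-a}.
$$

Now take a threefold $X=X_f$ from the previous proof with $e(X,x)<\min\{1,(q-1)q^{-M}\}$. Then $a>M$ for every pointed divisor. The point $x$ is singular because $e(X,x)\neq1$. Over $\overline k$ its projectivised tangent cone is a reduced quadric $u_1u_2=f_2(z,w)$, where $f_2$ is the quadratic part of $f$. So the blowup of $x$ extracts a divisor with log discrepancy $2$. On the other hand, every divisor over $x$ has log discrepancy at least $2$, by the inequality $a(E,X)\ge c$ in the proof of Lemma \ref{l-singularities}.
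\end{proof}

\begin{proof}[Proof of Corollary \ref{c-zero}]
We may assume that $S\neq\emptyset$. For each $p\in S$, the proof of Theorem \ref{t-dense} gives a quadratic norm form $Q_p$ and a squarefree polynomial $f_p$ over $\F_p$ such that $\{Q_p=f_p\}$ has count less than $\epsilon$ at the origin. By the Chinese remainder theorem, there are a binary quadratic form $Q$ over $\Z$ and a polynomial $f\in\Z[z,w]$ with $f(0)=0$ which reduce to $Q_p$ and $f_p$ for all $p\in S$. Put $\mathcal X:=\{Q=f\}$.

The discriminant of $Q$ is non-zero since it is non-zero modulo $p$. Suppose that $f$ has a repeated irreducible factor $g$ over $\Q$ with $g(0)=0$. We can take $g$ primitive in $\Z[z,w]$. Then $g$ modulo $p$ is non-zero and vanishes at the origin, and its square divides $f_p$. This is impossible. So the divisor of $f$ is reduced near the origin, and Lemma \ref{l-singularities} applies to $\mathcal X_\Q$.
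\end{proof}

\begin{proof}[Proof of Theorem \ref{t-extensions}]
Apply Lemma \ref{l-function} with the given $s$ and with $I=P_{N-1}$. Write $h=fg^\ell$ with $f\in k[z,w]$ and $g\in k(z,w)^*$. For each extension $k'$ of degree at most $s$, we get $\ord f(\delta)\equiv m_N(\delta)$ modulo $\ell$ for almost all arcs over $k'$ through the origin. By Lemma \ref{l-probability} (2), this order is divisible by $\ell$ with probability at most $(3/4)^N$. In particular, $f(0)=0$.

The hypersurface $X_f$ has dimension $\ell+1$ and is canonical by Lemma \ref{l-singularities}. Since $\ell>s$ is prime, $L\otimes_kk'$ is a field, so Lemma \ref{l-count} applies over $k'$. It gives
$$
e((X_f)_{k'},x)\le\frac{q'^{\,\ell}-1}{q'-1}\,(3/4)^N\le q^{s\ell}\,(3/4)^N .
$$
This is less than $\epsilon$ when $N$ is large.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\textbf{Proof of Theorem \ref{t-flips}}}

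We first describe the idea. We start with a long sequence of flips of smooth fourfolds over a common base $Z$. Such a sequence needs many rational points, by Lemma \ref{l-drop}. We then pull back a conic bundle from $Z$. As it comes from $Z$, it does not affect the flips. Its discriminant is chosen so that every rational point of the first fourfold lifts to the conic bundle, but only a small proportion of the arcs do.

\subsection*{A sequence of smooth flips}
Let $U$ be the variety of $2\times3$ matrices of rank at most one. It is an affine toric fourfold, singular only at the origin. Blowing up the divisor on which the first row vanishes gives a small resolution with exceptional locus $\PP^2$ and normal bundle $\mathcal O(-1)^{\oplus2}$. Blowing up the divisor on which the first column vanishes gives a small resolution with exceptional locus $\PP^1$ and normal bundle $\mathcal O(-1)^{\oplus3}$. The map from the first resolution to the second is the standard flip.

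\begin{lem}\label{l-toric}
For every $r$ there are a normal projective toric fourfold $Z$ over $k$, points $z_1,\dots,z_r\in Z(k)$, and flips
$$
V_j\to Z_j\leftarrow V_{j+1}\qquad(1\le j\le r)
$$
over $Z$ such that the $V_j$ are smooth projective, the $Z_j$ are projective toric, the $j$-th flip is the standard flip over $z_j$, and the fibre of $V_1\to Z$ over each $z_j$ is $\PP^2$.
\end{lem}
\begin{proof}
Let $\tau\subset\R^4$ be the cone of $U$. The interior of $\tau^\vee$ contains a basis of the dual lattice. So we can assume that $\tau\setminus\{0\}$ lies in the interior of the positive orthant $\sigma$. Pick a lattice point $m$ in the interior of $\sigma^\vee$, and put
$$
\Pi:=(m+\tau^\vee)\cap\sigma^\vee .
$$
Then $\Pi+\sigma^\vee=\Pi$, and $\sigma^\vee\setminus\Pi$ is bounded. So a multiple of $\Pi$ is the Newton polyhedron of a monomial ideal on $\A^4$ cosupported at the origin. The normal cone of $\Pi$ at the vertex $m$ is $\tau$, hence the normalised blowup of this ideal has $U$ as a chart. The origin of $U$ is an isolated singular point of this blowup. We resolve the rest of the singular locus by a projective toric morphism which is an isomorphism over the smooth locus.

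Carry out this modification at $r$ distinct fixed points of a smooth projective toric fourfold. Such a fourfold is obtained from $\PP^4$ by blowing up fixed points. The result is a projective toric variety $Z$ with exactly $r$ singular points $z_1,\dots,z_r$, each having a chart isomorphic to $U$.

The invariant prime divisors through $z_j$ correspond to the rays of $\tau$, so they are contracted to the $j$-th fixed point. They therefore miss $z_i$ for $i\neq j$, and they are Cartier away from $z_j$. By blowing up such divisors, we can choose either small resolution at each $z_j$ independently, and the result is projective.

Let $V_j$ have fibre $\PP^1$ over $z_i$ for $i<j$, and fibre $\PP^2$ over $z_i$ for $i\ge j$. Let $Z_j$ be the variety obtained from the same choices for $i\neq j$, with $z_j$ left unresolved.
\end{proof}

\subsection*{The conic bundle}

\begin{proof}[Proof of Theorem \ref{t-flips}]
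\emph{Step 1.} We choose the discriminant. Take $Z$ and the $V_j$ from Lemma \ref{l-toric}. Apply Lemma \ref{l-function} with $B=V_1$, $s=1$, $P_0=V_1(k)$ and $I=P_{N-1}$. This gives a rational function $h$ on $V_1$, hence on $Z$. Write $h=\alpha/\beta$ where $\alpha,\beta$ are sections of a sufficiently ample line bundle $\mathscr L$ on $Z$, and put
$$
f:=\alpha\beta\in H^0(Z,\mathscr L^{\otimes2}).
$$
For almost all arcs $\delta$ on $V_1$, we have $\ord f(\delta)\equiv m_N(\delta)$ modulo $2$. So, at each $k$-point of $V_1$, the order of $f$ is even with probability at most $(3/4)^N$, by Lemma \ref{l-probability} (2). In particular, $f$ vanishes at every $k$-point of $V_1$, and hence at every $z_j$.

\emph{Step 2.} We construct the varieties. Let $Q$ be the norm form of the quadratic extension of $k$. Let $X_Z\to Z$ be the conic bundle
$$
Q(x_1,x_2)=fx_0^2
$$
in the bundle of lines of $\mathcal O_Z\oplus\mathscr L\oplus\mathscr L$. It is flat, and its relative dualising sheaf $\omega_{X_Z/Z}$ is invertible. Put
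$$
X_j:=X_Z\times_ZV_j,\qquad Y_j:=X_Z\times_ZZ_j .
$$
The morphism $X_j\to V_j$ is smooth along $x_0=0$. Locally on $V_j$, the complement of $x_0=0$ is a hypersurface $X_f$ as in section 4. So $X_j$ is a projective fivefold with Gorenstein canonical singularities, by Lemma \ref{l-singularities}.

The toric variety $Z_j$ is Cohen--Macaulay, so $Y_j$ is Cohen--Macaulay too. Moreover, $X_j\to Y_j$ is an isomorphism outside the conic $C_j\subset Y_j$ lying over $z_j$. Thus $Y_j$ is smooth in codimension one, hence normal.

\emph{Step 3.} We check that $X_j\to Y_j\leftarrow X_{j+1}$ is a flip. The exceptional loci are $\PP^2\times C_j$ and $\PP^1\times C_j$, so both morphisms are small. As $C_j$ is geometrically connected, the lines in the fibres of either morphism are all numerically equivalent. So both have relative Picard number one.

The sheaf $\omega_{X_j}$ is the tensor product of the pullbacks of $\omega_{V_j}$ and $\omega_{X_Z/Z}$, and similarly for $X_{j+1}$. The second factor is pulled back from $Y_j$. Therefore $-K_{X_j}$ and $K_{X_{j+1}}$ are ample over $Y_j$.

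Since $f(z_j)=0$, the conic $C_j$ contains the $k$-point $x_1=x_2=0$. This proves (1).

\emph{Step 4.} We estimate the count. The locus $x_0=0$ of $X_1$ has no $k$-points, because $Q$ has no non-trivial zero over $k$. Since $f$ vanishes at every $k$-point of $V_1$, Lemma \ref{l-count} and Step 1 give
$$
e(X_1)\le(q+1)\cdot\#V_1(k)\cdot(3/4)^N .
$$
The variety $V_1$ does not depend on $N$, so (2) holds when $N$ is large.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\textbf{Proof of Theorem \ref{t-independent}}}

In this section the ground field is $\C$. We use the following form of precise inversion of adjunction. Gongyo, Nakamura and Shibata \cite[Corollary 1.3]{GNS} derive it from the lower semicontinuity of minimal log discrepancies, which is the main theorem of \cite{La} and of \cite{Liu}.

\begin{thm}\label{t-pia}
Let $Y$ be a normal $\Q$-Gorenstein variety of dimension at least two, and let $D$ be a normal prime Cartier divisor which is klt near a closed point $y\in D$. Let $\Delta\ge0$ be an $\R$-Cartier divisor whose support does not contain $D$. Then
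$$
\mld_y(Y,D+\Delta)=\mld_y(D,\Delta|_D).
$$
\end{thm}

The idea is to make the two curves the axes of one surface and then to restrict to each axis in turn.

\begin{proof}[Proof of Theorem \ref{t-independent}]
After shrinking $T$ and the curves, choose an \'etale morphism $T\to\A^d$ sending $t$ to $0$. Let $\phi_i\colon C_i\to\A^d$ be the induced maps, and define
$$
\phi\colon C_1\times C_2\to\A^d,\qquad \phi(a_1,a_2)=\phi_1(a_1)+\phi_2(a_2).
$$
Put $\Sigma:=(C_1\times C_2)\times_{\A^d}T$, a smooth surface with the marked point $(c_1,c_2,t)$. Let $A_1,A_2\subset\Sigma$ be the inverse images of $C_1\times\{c_2\}$ and $\{c_1\}\times C_2$. They meet transversally at the marked point. Since $T\to\A^d$ is \'etale, near this point $A_i\to T$ is identified with the given morphism $C_i\to T$.

Let $Y:=X\times_T\Sigma$, let $y\in Y$ be the point corresponding to $x$, and let $D_i\subset Y$ be the inverse image of $A_i$. By flatness, $Y$ is Cohen--Macaulay and $D_1,D_2$ are Cartier divisors with no common component. Near $y$, the divisor $D_i$ is isomorphic to $X_i$, and $D_1\cap D_2=S$. Since the Cartier divisor $D_1$ is normal at $y$, so is $Y$.

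The invertible reflexive power of $\omega_{X/T}$ pulls back to a line bundle on $Y$. This bundle agrees with the corresponding power of $\omega_{Y/\Sigma}$ at the Gorenstein points of the fibres, whose complement has codimension at least two. So $Y$ is $\Q$-Gorenstein near $y$.

Both $D_1$ and $D_2$ are klt near $y$. Applying Theorem \ref{t-pia} once with $D=D_1$, $\Delta=D_2$, and once with $D=D_2$, $\Delta=D_1$, we get
$$
\mld_x(X_1,S)=\mld_y(Y,D_1+D_2)=\mld_x(X_2,S).\qedhere
$$
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
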